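\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{restated}{Theorem \ref{main}}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hd}{H_{\mathrm{diff}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{A short proof of Bott's formula for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias Abad and Crainic proved that the complex of $q$-forms on the nerve of a Lie groupoid computes, up to a shift, the differentiable cohomology with coefficients in the $q$-th symmetric power of the coadjoint representation up to homotopy. We give a short, elementary proof of their theorem in its full generality. Both complexes are subcomplexes of a single complex of cochains on the nerve, and two explicit contractions show that both inclusions are quasi-isomorphisms.
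\end{abstract}

\tableofcontents

\section{Introduction}

The cohomology of the classifying space of a Lie groupoid $G$ is computed by the double complex $\Omega^q(G_p)$ of forms on its nerve. This paper is about the formula that describes the cohomology of the rows of that double complex.

\medskip
{\bf Bott's formula:} For a Lie group, Bott \cite{Bott}, in work with Hochschild, found that
\[ H^p_{d_h}(\Omega^q(G_\bullet))\cong \Hd^{p-q}(G;S^q\mathfrak g^*). \]
Getzler \cite{Get} dealt with group actions, and Behrend \cite{Beh} with groupoids that carry a flat connection. A general groupoid has a coadjoint representation only up to homotopy. Arias Abad and Crainic \cite{AC} constructed it, listed axioms for its symmetric powers, and extended the formula to all Lie groupoids.

\medskip
{\bf Main result:} We give a new proof of that extension, \cite[Theorem 4.1]{AC}, under the same hypotheses.

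\begin{restated}
For every Lie groupoid $G$, every connection used to define $\Ad$, and every $q$-th symmetric power operation $\cS^q$,
\[ H^p_{d_h}(\Omega^q(G_\bullet))\cong \Hd^{p-q}(G;\cS^q\Ad^*)\qquad\text{for all } p. \]
\end{restated}

Here is the idea. At a string $g\in G_p$ with vertices $x_0,\dots,x_p$, the left side is built from the space $T_gG_p$ and the right side from the complex $A_{x_0}\to T_{x_0}M$. There is a vector space with two descriptions,
\[ T_gG_p\oplus A_{x_0}\;\cong\;T_{x_0}M\oplus A_{x_0}\oplus\dots\oplus A_{x_p}. \]
Writing it in place of $T_{x_0}M$, and keeping the formula for the differential, we obtain a complex $W$ with inclusions
\[ \Omega^q(G_{\bullet+q})\;\subset\;W^\bullet\;\supset\;C(G;\cS^q\Ad^*)^\bullet. \]
In the first description, the extra copy of $A$ contributes a Koszul complex. In the second, the extra copies of $A$ can be removed one vertex at a time.

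\medskip
{\bf Relation to earlier work:} The proof in \cite{AC}, the only one we know in this generality, resolves the base by free $G$-manifolds and computes the cohomology of all the resulting action groupoids. That computation invokes three general results: transfer of a representation up to homotopy to its cohomology bundle, by homological perturbation; invariance of cohomology under quasi-isomorphisms; and vanishing for proper groupoids, by Haar systems and cut-off functions (Theorem 3.32, Proposition 3.30 and Theorem 3.35 there). Our proof uses neither the resolution nor these results. It has one simplicial direction instead of two, and it never computes the cohomology of an auxiliary groupoid.

We do borrow two ideas from \cite[Section 4.2]{AC}. Our coefficients $\Ad_I$ are pull-backs of the adjoint representations of the action groupoids used there, and the insertion of a unit in Proposition \ref{vertices} is a variant of the contraction of their resolution. Adding an acyclic Koszul factor in order to compare two models goes back to Cartan \cite{Car}. The filtration by vertices imitates the usual proof of the normalization theorem \cite[Section 8.3]{Wei}.

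Special cases have other proofs. The case $q=1$ follows from results on VB-groupoids by Gracia-Saz and Mehta \cite[Theorem 5.6]{GSM} and by Cabrera and Drummond \cite[Lemma 3.1]{CD}. Del Hoyo, Ortiz and Studzinski \cite{dHOS} extended those results to higher vector bundles, also by a filtration argument, in order to prove Morita invariance. For proper regular groupoids, Kraasch-Tarnowsky computes the rows using multiplicative Ehresmann connections; see \cite{KT}.

\section{Preliminaries}

This section contains the definitions that enter the statement of the theorem. They are those of \cite{AC}.

\subsection{Groupoids and their nerves}

Let $G$ be a Lie groupoid over $M$, with source $s$ and target $t$, and put $[p]=\{0,\dots,p\}$. A point of $G_p$ is a string
\[ g=\big(x_0\xleftarrow{\,g_1\,}x_1\xleftarrow{\,g_2\,}\cdots\xleftarrow{\,g_p\,}x_p\big). \]
Equivalently, it is a family of arrows $g_{ab}:x_b\to x_a$, for $a,b\in[p]$, with $g_{ab}g_{bc}=g_{ac}$; here $g_i=g_{i-1,i}$. A nonempty subset $J\subset[p]$ determines a face $g_J=(g_{ab})_{a,b\in J}$, and $d_ig$ is the face that omits $i$. The horizontal differential is
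\[ d_h=(-1)^{p+q}\sum_{i=0}^{p+1}(-1)^id_i^*:\Omega^q(G_p)\longrightarrow\Omega^q(G_{p+1}). \]

The tangent bundle $TG$ is a groupoid over $TM$, and $(TG)_p=T(G_p)$. We write $v\cdot w$ for its product, which is linear in the pair $(v,w)$. We write $1_X$ for its unit at $X\in TM$, and $0_h$ for the zero vector at an arrow $h$. The Lie algebroid is $A=\ker(ds)|_M$, with anchor $\rho=dt$. Right translation $\alpha\mapsto\alpha\cdot0_h$ identifies $A_{t(h)}$ with $\ker(ds)_h$.

\subsection{Representations up to homotopy}

Let $E$ be a bounded graded vector bundle over $M$. An element $\eta\in C(G;E)^n$ assigns smoothly to every string $g\in G_p$, for every $p\geq0$, a vector $\eta(g)\in E^{n-p}_{x_0}$. A \emph{representation up to homotopy} on $E$ consists of linear maps $R_k(g_1,\dots,g_k):E_{x_k}\to E_{x_0}$ of degree $1-k$, for $k\geq0$, smooth in the string, such that the operator
\begin{equation}\label{D}
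D\eta(g)=\sum_{k=0}^p(-1)^{kn}R_k(g_1,\dots,g_k)\,\eta(g_{k+1},\dots,g_p)+\sum_{i=1}^p(-1)^{n+i}\eta(d_ig)
\end{equation}
squares to zero. Its cohomology is $\Hd(G;E)$. If $E$ lives in degrees $0$ and $1$, only $\partial=R_0$, $\lambda=R_1$ and $K=R_2$ can be nonzero, and $D^2=0$ amounts to
\begin{gather}
\lambda_g\partial=\partial\lambda_g,\qquad \lambda_g\lambda_h-\lambda_{gh}=\partial K(g,h)\ \text{ on }E^1,\label{first}\\
\begin{gathered}
\lambda_g\lambda_h-\lambda_{gh}=K(g,h)\partial\ \text{ on }E^0,\\
\lambda_gK(h,k)-K(gh,k)+K(g,hk)-K(g,h)\lambda_k=0.
\end{gathered}\label{second}
\end{gather}

A \emph{strict morphism} is a degree zero bundle map that intertwines all the $R_k$. The pull-back along a groupoid morphism is obtained by pulling back the $R_k$. The dual $E^*$ has the operators $(-1)^{k+1}R_k(g_k^{-1},\dots,g_1^{-1})^*$, so duals of strict morphisms are strict.

A \emph{$q$-th symmetric power operation} assigns to each representation up to homotopy $E$ of each Lie groupoid another one, $\cS^qE$, subject to four axioms.
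\begin{enumerate}
\item[(S1)] As a complex, $(\cS^qE,R_0)$ is the graded symmetric power $S^q(E,R_0)$.
\item[(S2)] The operator $R_1(g)$ of $\cS^qE$ is $S^q$ of the operator $R_1(g)$ of $E$.
\item[(S3)] If $\zeta$ is a strict morphism, then so is $S^q\zeta$.
\item[(S4)] $\cS^q\varphi^*E=\varphi^*\cS^qE$ for every morphism $\varphi$ of Lie groupoids.
\end{enumerate}
Such operations are constructed in \cite{ACD}. Only the axioms will be used.

\subsection{Connections and the adjoint representation}

A \emph{connection} is a smooth family of linear right inverses $\sigma_g:T_{s(g)}M\to T_gG$ of $ds$ with $\sigma_{1_x}(X)=1_X$. It defines the \emph{adjoint representation} $\Ad$ on the complex $\rho:A\to TM$, in degrees $0$ and $1$. The operators are given by $\lambda_gX=dt(\sigma_gX)$ and
\begin{align}
\lambda_g\alpha\cdot0_g&=\sigma_g(\rho\alpha)\cdot\alpha,\label{lambda}\\
K(g,h)X\cdot0_{gh}&=\sigma_g(\lambda_hX)\cdot\sigma_h(X)-\sigma_{gh}(X).\label{K}
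\end{align}
The sign of $K$ is the one required by (\ref{first}) and (\ref{second}); Lemma \ref{coeff} will reprove these equations in passing. The bundle $\cS^q\Ad^*$ is $\Lambda^{q-j}T^*M\otimes S^jA^*$ in degree $j-q$, for $0\leq j\leq q$.

\section{Bott's formula}

\subsection{The statements}

The following are Theorem 4.1 of \cite{AC} and the consequences drawn from it there.

\begin{theorem}\label{main}
For every Lie groupoid $G$, every connection used to define $\Ad$, and every $q$-th symmetric power operation $\cS^q$,
\[ H^p_{d_h}(\Omega^q(G_\bullet))\cong \Hd^{p-q}(G;\cS^q\Ad^*)\qquad\text{for all } p. \]
\end{theorem}

\begin{corollary}\label{cor}
The spaces $E_1^{pq}=\Hd^{p-q}(G;\cS^q\Ad^*)$ form the first page of a spectral sequence with limit $H^{p+q}(BG;\mathbb R)$. For proper $G$ they are zero whenever $p>q$.
\end{corollary}

\subsection{The proofs}

We construct the complex $W$ and then compare it with each side of the formula. The only homological tool is the following standard fact: a complex is acyclic if it has a filtration by subcomplexes, finite in each degree, whose successive quotients are acyclic.

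\medskip
{\bf The coefficients:} Let $\cG_p$ be the product of the manifold $G_p$ with the pair groupoid of the finite set $[p]$. Its objects are pairs $(g,a)$, its strings are tuples $(g;a_0,\dots,a_k)$, and $\ev(g;a,b)=g_{ab}$ is a morphism $\cG_p\to G$. For $I\subset[p]$ put
\[ T_I(g,a)=\big\{(X,(w_i)_{i\in I})\;:\;X\in T_{x_a}M,\ \ w_i\in T_{g_{ai}}G,\ \ dt(w_i)=X\big\}. \]
Let $\Ad_I$ be the graded vector bundle whose fiber at $(g,a)$ is $A_{x_a}$ in degree $0$ and $T_I(g,a)$ in degree $1$. Give it the operators
\begin{align*}
\partial\alpha&=\big(\rho\alpha,\,(\alpha\cdot0_{g_{ai}})_i\big), &
\lambda_{ab}\,\alpha&=\lambda_{g_{ab}}\alpha,\\
\lambda_{ab}(X,w)&=\big(\lambda_{g_{ab}}X,\,(\sigma_{g_{ab}}(X)\cdot w_i)_i\big), &
K_{abc}(X,w)&=K(g_{ab},g_{bc})X.
\end{align*}
In particular $\Ad_\emptyset=\ev^*\Ad$.

\begin{lemma}\label{coeff}
Each $\Ad_I$ is a representation up to homotopy of $\cG_p$. For $J\subset I$, forgetting the $w_i$ with $i\notin J$ is a surjective strict morphism $\Ad_I\to\Ad_J$.
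\end{lemma}

\begin{proof}
The forgetful maps clearly intertwine the operators, and they are onto because $t$ is a submersion. So it is enough to check (\ref{first}) and (\ref{second}) for $I=[p]$. In that case $w$ determines $X$, and $\partial$ is injective. By (\ref{lambda}), (\ref{K}) and the linearity of the product,
\begin{gather*}
\sigma_{g_{ab}}(\rho\alpha)\cdot\alpha\cdot0_{g_{bi}}=\lambda_{g_{ab}}\alpha\cdot0_{g_{ai}},\\
\sigma_{g_{ab}}(\lambda_{g_{bc}}X)\cdot\sigma_{g_{bc}}(X)\cdot w_i-\sigma_{g_{ac}}(X)\cdot w_i=K(g_{ab},g_{bc})X\cdot0_{g_{ai}}.
\end{gather*}
These are the equations (\ref{first}). To check (\ref{second}), compose on the left with the injective map $\partial$ and substitute (\ref{first}).
\end{proof}

Put $E_I=\cS^q(\Ad_I^*)$ and $E=E_{[p]}$. These bundles live in degrees $-q,\dots,0$, and they have two properties.
\begin{enumerate}
\item[(a)] For $J\subset I$, $E_J$ is a subbundle of $E_I$ and the inclusion intertwines all the $R_k$. This is (S3). Moreover $E_\emptyset=\ev^*\cS^q\Ad^*$, by (S4).
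\item[(b)] For $J=\{a_0<\dots<a_r\}\subset[p]$ we have $E(g_J,j)=E_J(g,a_j)$, compatibly with the $R_k$. Indeed, $\Ad_{[r]}$ and $\Ad_J$ have the same pull-back along the evident morphisms $\cG_r\leftarrow G_p\times[r]\times[r]\to\cG_p$, so (S4) applies.
\end{enumerate}

\medskip
{\bf The complex $W$:} An element $\eta\in W^n$ assigns smoothly to every $g\in G_p$, for every $p\geq0$, a vector $\eta(g)\in E^{n-p}(g,0)$. Only $n\leq p\leq n+q$ contribute. By (a) and (b), the value of $\eta$ on the face of $g$ with vertices $a_0<\dots<a_r$ is a vector
\[ \eta_g(a_0,\dots,a_r)\in E_{\{a_0,\dots,a_r\}}(g,a_0)\subset E(g,a_0). \]
So formula (\ref{D}) still makes sense:
\begin{equation}\label{DW}
\begin{split}
D\eta(g)={}&\sum_{k=0}^p(-1)^{kn}R_k(g;0,\dots,k)\,\eta_g(k,\dots,p)\\
&+\sum_{i=1}^p(-1)^{n+i}\eta_g(0,\dots,\widehat{i},\dots,p).
\end{split}
\end{equation}
To see that $D^2=0$, fix $p$. Let $\tilde\eta\in C(\cG_p;E)$ be equal to $\eta_g(a_0,\dots,a_r)$ on strictly increasing tuples and to zero on the others. By (a) and (b), $\widetilde{D\eta}$ and $D\tilde\eta$ agree on strictly increasing tuples. Faces of such tuples are again strictly increasing, so $D^2\eta(g)=D^2\tilde\eta(g;0,\dots,p)=0$.

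By (a), the elements of $W$ with values in $E_\emptyset$ form a subcomplex, and this subcomplex is $C(G;\cS^q\Ad^*)$.

\begin{example}
For a Lie group, right translations identify $\Ad_{[p]}$ with the diagonal map $\mathfrak g\to\mathfrak g^{p+1}$. So $W$ consists of functions on $G^p$ with values in $\bigoplus_j\Lambda^{q-j}(\mathfrak g^{p+1})^*\otimes S^j\mathfrak g^*$, and $C(G;S^q\mathfrak g^*)$ is the part with $j=q$.
\end{example}

{\bf The two comparisons:} A vector $(X,w)\in T_{[p]}(g,a)$ determines a string $(w_i^{-1}\cdot w_j)_{i,j\in[p]}$ of $TG$ lying over $g$. This gives linear maps
\[ \pi_a:T_{[p]}(g,a)\longrightarrow T_gG_p \]
that commute with passing to faces. A common left factor of the $w_i$ cancels in $w_i^{-1}\cdot w_j$, so
\begin{equation}\label{pi}
\pi_a\partial=0,\qquad\pi_a\lambda_{ab}=\pi_b.
\end{equation}
Since $E^{-q}=\Lambda^qT_{[p]}^*$, a form $\omega\in\Omega^q(G_p)$ gives an element $\pi_0^*\omega\in W^{p-q}$.

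\begin{proposition}\label{forms}
The map $\pi_0^*:(\Omega^q(G_{\bullet+q}),d_h)\to(W^\bullet,D)$ is an injective quasi-isomorphism.
\end{proposition}

\begin{proof}
Take $\eta=\pi_0^*\omega$ in (\ref{DW}). The term $k=0$ vanishes by (S1) and (\ref{pi}). The terms $k\geq2$ vanish because $E$ is zero below degree $-q$. For $k=1$, (S2) and (\ref{pi}) give $R_1(g;0,1)\pi_1^*=\lambda_{10}^*\pi_1^*=\pi_0^*$, so this term supplies the face $d_0$. The second sum supplies the other faces. Hence $D\pi_0^*\omega=\pi_0^*d_h\omega$.

Since $T_{1_x}G=A_x\oplus T_xM$, the subspace $\{w_0=1_X\}$ of $T_{[p]}(g,0)$ is a complement to $\partial A_{x_0}$. The map $\pi_0$ sends it isomorphically onto $T_gG_p$, with inverse $v\mapsto(v_{0i})_i$. By (S1), the complex $(E(g,0),R_0)$ therefore splits, smoothly in $g$, as
\[ \bigoplus_{j=0}^q\Lambda^{q-j}T_g^*G_p\otimes S^j\big(A_{x_0}^*\xrightarrow{\ \cong\ }A_{x_0}^*\big), \]
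and $\pi_0^*$ is the inclusion of the summand $j=0$. The other summands are contractible Koszul complexes: the derivation $\theta$ that extends the inverse of the displayed isomorphism satisfies $R_0\theta+\theta R_0=j\cdot\Id$.

Filter the cokernel of $\pi_0^*$ by $p$. All terms of $D$ except $R_0$ raise $p$, so the successive quotients are the spaces of sections of these contractible complexes. Hence the cokernel is acyclic.
\end{proof}

\begin{proposition}\label{vertices}
The inclusion $C(G;\cS^q\Ad^*)\subset W$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Write $[m,p]=\{m,\dots,p\}$, which is empty for $p<m$, and put
\[ U_m=\{\eta\in W:\ \eta(g)\in E_{[m,p]}(g,0)\text{ for all }p\text{ and all }g\in G_p\}. \]
Then $W=U_0\supset U_1\supset\cdots$, and $U_m^n=C(G;\cS^q\Ad^*)^n$ for $m>n+q$. It suffices to show that each $U_m$ is a subcomplex and that $U_m/U_{m+1}$ is acyclic.

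For $\eta\in U_m$, the vector $\eta_g(a_0,\dots,a_r)$ lies in $E_{\{a_m,\dots,a_r\}}\subset E_{[m,p]}$. It lies in $E_{[m+1,p]}$ if the face omits one of the vertices $0,\dots,m$. In (\ref{DW}) this happens for the terms with $k\geq1$ and for those with $i\leq m$. The $R_k$ preserve both subbundles, by (a). So $U_m$ is a subcomplex, and on $U_m/U_{m+1}$ we have
\[ D=R_0+(-1)^n\delta,\qquad \delta\eta(g)=\sum_{i=m+1}^p(-1)^i\eta_g(0,\dots,\widehat{i},\dots,p). \]
Now $R_0$ raises the degree in $E$ and $\delta$ preserves it. Filtering by that degree, it remains to contract $\delta$ on $U_m/U_{m+1}$. Only strings with $p\geq m$ contribute to this quotient.

Describe such a string $g$ by the arrows $h_i=g_{0i}$. They are subject only to the conditions $t(h_i)=x_0$ and $h_0=1_{x_0}$. The $i$-th term of $\delta$ is the pull-back along the map that deletes $h_i$ and $w_i$. Inserting a unit after position $m$ gives a string
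\[ \bar g=(h_0,\dots,h_m,1_{x_0},h_{m+1},\dots,h_p) \]
and a graded linear map $e:\Ad_{[m,p]}(g,0)\to\Ad_{[m,p+1]}(\bar g,0)$,
\[ e(\alpha)=\alpha,\qquad e(X,w_m,\dots,w_p)=(X,w_m,1_X,w_{m+1},\dots,w_p). \]
Put $\kappa\eta(g)=(-1)^{m+1}S^q(e^*)\,\eta(\bar g)$ for $p\geq m$, and $\kappa\eta(g)=0$ for $p<m$. Since $e$ is compatible with forgetting $w_m$, the operator $\kappa$ on $U_m$ preserves $U_{m+1}$.

Inserting the unit and then deleting position $m+1$ is the identity. Inserting it and then deleting position $i+1$, for $i>m$, is the same as deleting position $i$ and then inserting it. Hence $\kappa\delta=\Id-\delta\kappa$ on $U_m/U_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, both sides are $H^{p-q}(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The total cohomology of the double complex $\Omega^q(G_p)$ is $H(BG;\mathbb R)$ by \cite{BSS}. Filter it by $q$ and apply the theorem.

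For the vanishing we use Crainic's averaging argument \cite[Proposition 1]{Cra}, applied to the last arrow of a string. On a proper groupoid, a Haar system multiplied by a cut-off function \cite{Cra,Tu} is a smooth, properly supported, left invariant family of probability measures $\mu^x$ on the fibers $t^{-1}(x)$. Let $\eta\in C(G;\cS^q\Ad^*)^n$ be a cocycle with $n>0$, and put
\[ \xi(g_1,\dots,g_r)=(-1)^{n+r}\int\eta(g_1,\dots,g_r,h)\,d\mu^{x_r}(h). \]
For degree reasons $\eta$ vanishes on $G_0$, so the term with $R_{r+1}$ is absent from the equation $D\eta(g_1,\dots,g_r,h)=0$. Integrating this equation over $h$, and using left invariance in the term that contains $g_rh$, gives $D\xi=\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C. Arias Abad and M. Crainic, Representations up to homotopy and Bott's spectral sequence for Lie groupoids, \emph{Adv. Math.} 248 (2013), 416--452; arXiv:0911.2859.

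\bibitem{ACD} C. Arias Abad, M. Crainic and B. Dherin, Tensor products of representations up to homotopy, \emph{J. Homotopy Relat. Struct.} 6 (2011), 239--288.

\bibitem{Beh} K. Behrend, On the de Rham cohomology of differential and algebraic stacks, \emph{Adv. Math.} 198 (2005), 583--622.

\bibitem{Bott} R. Bott, On the Chern--Weil homomorphism and the continuous cohomology of Lie groups, \emph{Adv. Math.} 11 (1973), 289--303.

\bibitem{BSS} R. Bott, H. Shulman and J. Stasheff, On the de Rham theory of certain classifying spaces, \emph{Adv. Math.} 20 (1976), 43--56.

\bibitem{CD} A. Cabrera and T. Drummond, Van Est isomorphism for homogeneous cochains, \emph{Pacific J. Math.} 287 (2017), 297--336.

\bibitem{Car} H. Cartan, La transgression dans un groupe de Lie et dans un espace fibr\'e principal, \emph{Colloque de topologie (espaces fibr\'es)}, Bruxelles, 1950, 57--71.

\bibitem{Cra} M. Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} 78 (2003), 681--721.

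\bibitem{Get} E. Getzler, The equivariant Chern character for non-compact Lie groups, \emph{Adv. Math.} 109 (1994), 88--107.

\bibitem{GSM} A. Gracia-Saz and R. A. Mehta, VB-groupoids and representation theory of Lie groupoids, \emph{J. Symplectic Geom.} 15 (2017), 741--783.

\bibitem{dHOS} M. del Hoyo, C. Ortiz and F. Studzinski, On the cohomology of differentiable stacks, arXiv:2410.02570.

\bibitem{KT} A. Kraasch-Tarnowsky, Perspectives on the Bott spectral sequence for Lie groupoids, arXiv:2608.30743.

\bibitem{Tu} J.-L. Tu, La conjecture de Novikov pour les feuilletages hyperboliques, \emph{K-Theory} 16 (1999), 129--184.

\bibitem{Wei} C. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
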